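\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}

\title[A Gap Principle for the Shanks Sequence]
{A Gap Principle for Quadratic Fields\\ Generated by the Shanks Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider a sequence $u(n)=f(g^n)$, where $g\ge 2$ is an integer and
$f\in\ZZ[X]$ has a nonzero root of odd multiplicity. We show that, as $n$
runs through $N\ge 2$ consecutive integers, no field
$\QQ(\sqrt{u(n)}\,)$ occurs more than $O(\log N)$ times, with a constant
depending only on $f$. This contains the main theorem of Banks and
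Shparlinski (2016), whose bound is a power of $N$. The proof is a direct
application of Runge's device of completing the square. It needs no
sieve, no character sums and no information on the distribution of primes.
\end{abstract}

\maketitle

\section{Introduction}

Given an integer $g\ge 2$ and a polynomial $f\in\ZZ[X]$ of degree
$d\ge 1$, write
$$
u(n)=f(g^n).
$$
The classical example, due to Shanks~\cite{Shan}, is $u(n)=(2^n+3)^2-8$.
We are interested in how often the fields $\QQ(\sqrt{u(n)}\,)$ can repeat.
For integers $M$ and $N\ge 1$ and a squarefree integer $s$, this is
measured by
$$
Q_u(M,N;s)=\bigl|\bigl\{n\in\ZZ:\ M<n\le M+N,\ \
\QQ(\sqrt{u(n)}\,)=\QQ(\sqrt s\,)\bigr\}\bigr|.
$$

Earlier estimates that are uniform in $M$ and $s$ come from Heath-Brown's
square sieve~\cite{HB}. They involve a number $\alpha\in(0,1)$ such that,
for a positive proportion of the primes $\ell$, the integer $\ell-1$ has a
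prime factor of size at least $\ell^\alpha$; the work of Baker and
Harman~\cite{BaHa} allows $\alpha=0.677$. Suppose that $d\ge 3$, that the
leading coefficient of $f$ is positive, and that all roots of $f$ are
simple. Luca and Shparlinski~\cite[Theorem~1.3]{LuSh} bounded
$Q_u(M,N;s)$ by $N^{3/(2+2\alpha)+o(1)}$. Banks and
Shparlinski~\cite[Theorem~1.1]{BaSh} then combined the sieve with the Weil
bound and the Brun--Titchmarsh theorem to reach
\begin{equation}
\label{eq:BS}
Q_u(M,N;s)\ll_{f,g,\alpha} N^{1/(2\alpha)}(\log N)^{2-1/\alpha}.
\end{equation}
(Here $N\ge 2$ is understood, so that $\log N\ne 0$.) With $\alpha=0.677$
the exponent of $N$ is $0.73855\cdots$. More recently, Li~\cite[\S7]{Li}
has returned to these estimates as an application of a sharper result on
shifted primes. However, no value of $\alpha$ brings the exponent
in~\eqref{eq:BS} down to $1/2$.

We obtain a logarithmic bound by a much shorter argument. Our only
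assumption is that
\begin{equation}
\label{eq:hyp}
f\text{ has a nonzero complex root of odd multiplicity.}
\end{equation}

\begin{theorem}
\label{thm:main}
Suppose that $f$ satisfies~\eqref{eq:hyp}, and let $s$ be squarefree. For
all integers $M\ge 0$ and $N\ge 1$,
\begin{equation}
\label{eq:main}
Q_u(M,N;s)\ll 1+\log\frac{M+N}{M+1}.
\end{equation}
For all integers $M$ of either sign and $N\ge 2$,
\begin{equation}
\label{eq:log}
Q_u(M,N;s)\ll\log N.
\end{equation}
Both implied constants depend on $f$ alone.
\end{theorem}

A polynomial of degree at least two with simple roots
satisfies~\eqref{eq:hyp}. Hence~\eqref{eq:log} gives~\eqref{eq:BS} for
every $\alpha\in(0,1)$, with the same uniformity in $M$ and $s$. It also
applies to the original sequence of Shanks, for which $d=2$.
Condition~\eqref{eq:hyp} cannot be dropped: when it fails, $f$ is a
monomial times a square in $\QQ[X]$, and for large $n$ the field
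$\QQ(\sqrt{u(n)}\,)$ depends only on the parity of $n$.

From~\eqref{eq:BS} one gets at least $N^{1-1/(2\alpha)+o(1)}$ different
fields. Theorem~\ref{thm:main} gives the true order of magnitude.

\begin{cor}
\label{cor:distinct}
If $f$ satisfies~\eqref{eq:hyp}, there is a constant $c=c(f)>0$ such that,
for all $M\ge 0$ and $N\ge 1$, at least $cN$ distinct fields occur among
the $\QQ(\sqrt{u(n)}\,)$ with $M<n\le M+N$.
\end{cor}

Banks and Shparlinski also consider the sum $\cQ_u(M,N;S)$ of
$Q_u(M,N;s)$ over the squarefree $s\in[1,S]$, which is trivially at most
$N$.

\begin{cor}
\label{cor:average}
If $f$ satisfies~\eqref{eq:hyp}, then for all integers $M\ge 0$ and
$N\ge S\ge 1$,
$$
\cQ_u(M,N;S)\ll S\log(2N/S).
$$
\end{cor}

In particular $\cQ_u(M,N;S)\ll(SN)^{1/2}$. This implies the three averaged
estimates of~\cite{BaSh}, including the bound
$S^{1/2}N^{1/(1+\alpha)+o(1)}$, which is obtained there under the Extended
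Riemann Hypothesis.

The idea of the proof is to eliminate $s$ by comparing two indices. If $n$
and $n+2k$ give the same field, then $f(x)f(y^2x)$ is a square for $x=g^n$
and $y=g^k$. As a polynomial in $x$, this product has even degree and a
square leading coefficient. Completing the square shows that
$x\le y^{O(1)}$, that is, $k\gg n$. So the indices of each parity that
give a fixed field grow geometrically.

Bounding integer solutions in this way is the method of
Runge~\cite{Runge}. It is well known that the method gives bounds
polynomial in the coefficients; see Hilliker and Straus~\cite{HiSt},
Masser~\cite{Mass} and Walsh~\cite{Walsh}. The two lemmas of
\S\ref{sec:aux} are therefore classical, and we prove them only so that
nothing has to be quoted. What we add is their application to
$f(X)f(Y^2X)$, which we have not seen used for this problem. We mention
that Corvaja and Zannier~\cite{CoZa} treat perfect powers among power sums
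by expanding a root in series and applying the Subspace Theorem, and that
Brindza, Liptai and Szalay~\cite{BLS} bound the exponent of a perfect
power that is a product of two recurrence terms with nearby indices.

\section{Preliminaries}

\subsection{General notation}

A \emph{perfect square} is the square of an integer, possibly zero. We
write $\|P\|$ for the sum of the absolute values of the coefficients of
$P\in\ZZ[X]$. The zero polynomial has degree $-\infty$. From now on, the
constants in $O$ and $\ll$ depend at most on $f$.

\subsection{Auxiliary results}
\label{sec:aux}

We begin by completing the square.

\begin{lemma}
\label{lem:complete}
Let $\cA$ be an integral domain, and let $F\in\cA[X]$ have leading term
$b^2X^{2d}$, where $b\in\cA$ and $2b$ is a unit. Then $F=P^2+R$ for some
$P,R\in\cA[X]$ such that $P$ has leading term $bX^d$ and $\deg R<d$.
\end{lemma}

\begin{proof}
Among the polynomials $P$ with leading term $bX^d$, choose one for which
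$R=F-P^2$ has least degree. Certainly $\deg R<2d$. Suppose that $R$ has
leading term $rX^e$ with $e\ge d$, and put $T=(2b)^{-1}rX^{e-d}$. Then
$P+T$ still has leading term $bX^d$, and
$$
F-(P+T)^2=(R-2PT)-T^2.
$$
The leading terms of $R$ and $2PT$ cancel, and $\deg T^2=2e-2d<e$. So the
right side has degree less than $e$, contrary to the choice of $P$.
\end{proof}

The second lemma expresses the fact that large squares are far apart.

\begin{lemma}
\label{lem:apart}
Let $P,R\in\ZZ[X]$ with $R\ne 0$ and $\deg R<\deg P$. If $x$ is an integer
and $P(x)^2+R(x)$ is a perfect square, then $x\le\|P\|+\|R\|$.
\end{lemma}

\begin{proof}
Put $d=\deg P$, $e=\deg R$ and $H=\|P\|+\|R\|$, and suppose that $x>H$.
The leading coefficients of $P$ and $R$ are nonzero integers, so
$$
|R(x)|\ge x^e-Hx^{e-1}>0
\qquad\text{and}\qquad
|P(x)|-|R(x)|\ge x^d-Hx^{d-1}>0.
$$
Write $P(x)^2+R(x)=w^2$ with an integer $w\ge 0$. The first inequality
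shows that $w\ne|P(x)|$. Hence
$$
|R(x)|=\bigl|w-|P(x)|\bigr|\cdot\bigl(w+|P(x)|\bigr)\ge|P(x)|,
$$
which contradicts the second.
\end{proof}

\section{Square values of $f(x)f(y^2x)$}

The next statement is the heart of the argument. We complete the square
with $y$ as an indeterminate, so that a single identity serves for all
$y$ and no coefficients need to be tracked.

\begin{lemma}
\label{lem:key}
If $f$ satisfies~\eqref{eq:hyp}, there is a constant $C=C(f)>0$ with the
following property. Whenever $x$ and $y\ge 2$ are integers and
$f(x)f(y^2x)$ is a perfect square, we have $x\le y^C$.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $f$. As a polynomial in $X$ over
$\cA=\QQ[Y,Y^{-1}]$, the product $f(X)f(Y^2X)$ has leading term
$(aY^d)^2X^{2d}$, and $2aY^d$ is a unit of $\cA$. We apply
Lemma~\ref{lem:complete} and clear denominators. This gives positive
integers $q,j$ and polynomials $P,R\in\ZZ[X,Y]$, all depending only on
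$f$, such that
\begin{equation}
\label{eq:identity}
(qY^j)^2f(X)f(Y^2X)=P(X,Y)^2+R(X,Y),
\end{equation}
where $P$ has leading term $aqY^{d+j}X^d$ in $X$, and $\deg_XR<d$.

For an integer $y\ge 2$, put $P_y(X)=P(X,y)$ and $R_y(X)=R(X,y)$. Then
$\deg R_y<d=\deg P_y$. The coefficients of $P_y$ and $R_y$ are fixed
polynomials in $y$, so there is $C=C(f)>0$ with
$$
\|P_y\|+\|R_y\|\le y^C\qquad(y\ge 2).
$$

We claim that $R_y\ne 0$. Among the nonzero roots of $f$ of odd
multiplicity, let $\rho$ be one of largest modulus. Since
$|y^2\rho|>|\rho|$, the order of vanishing of $f$ at $y^2\rho$ is even
(possibly zero). Thus $f(X)f(y^2X)$ vanishes to odd order at $X=\rho$.
The left side of~\eqref{eq:identity} at $Y=y$ is therefore not equal to
$P_y(X)^2$, which proves the claim.

Finally, if $f(x)f(y^2x)$ is a perfect square, then
by~\eqref{eq:identity} so is $P_y(x)^2+R_y(x)$, and Lemma~\ref{lem:apart}
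gives $x\le y^C$.
\end{proof}

For example, for the Shanks polynomial $f(X)=(X+3)^2-8$ and $t=Y^2$, the
identity~\eqref{eq:identity} reads $t^2f(X)f(tX)=P^2+R$ with
\begin{align*}
P&=t^2X^2+3t(t+1)X+t-4(t-1)^2,\\
R&=8(t-1)^2\bigl(3t(t+1)X+t-2(t-1)^2\bigr).
\end{align*}

\section{The proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M\ge 0$, and suppose that $n$ and $n+2k$, with $k\ge 1$, are both
counted by $Q_u(M,N;s)$. Each of the integers $u(n)$ and $u(n+2k)$ is $s$
times a perfect square, so their product is a perfect square.
Lemma~\ref{lem:key} with $x=g^n$ and $y=g^k$ gives $n\le Ck$, that is,
$$
n+2k\ge\lambda n,\qquad\text{where }\lambda=1+2/C>1.
$$
Consequently, if $n_1<\dots<n_r$ are the counted indices of one parity,
then
$$
\lambda^{r-1}(M+1)\le\lambda^{r-1}n_1\le n_r\le M+N.
$$
Adding the contributions of the two parities, we find that
$$
Q_u(M,N;s)\le 2+\frac{2}{\log\lambda}\,\log\frac{M+N}{M+1},
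$$
which is~\eqref{eq:main}. Since $M+N\le(M+1)N$, we also
get~\eqref{eq:log} for $M\ge 0$.

Now let $M<0$. The positive indices in $(M,M+N]$ contribute $O(\log N)$ by
the case just treated, and $n=0$ contributes at most one. For the negative
indices, put $f^*(X)=X^{2d}f(1/X)\in\ZZ[X]$. Its nonzero roots are the
reciprocals of those of $f$, with the same multiplicities, so $f^*$
satisfies~\eqref{eq:hyp}. Moreover,
$$
f^*(g^m)=(g^{dm})^2\,u(-m)\qquad(m\ge 1),
$$
so the square roots of $f^*(g^m)$ and $u(-m)$ generate the same field. The
case just treated, applied to $f^*$, shows that the negative indices also
contribute $O(\log N)$. \qed

\subsection{Proof of Corollary~\ref{cor:distinct}}

Put $K=\lfloor N/2\rfloor$. Since $M+N\le 2(M+K+1)$, the
bound~\eqref{eq:main} gives $Q_u(M+K,N-K;s)\ll 1$ for every squarefree
$s$. So each field occurs $O(1)$ times among the last $N-K\ge N/2$
indices, and the assertion follows. \qed

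\subsection{Proof of Corollary~\ref{cor:average}}

Each index $n$ is counted for at most one $s$, so the indices in $(M,M+S]$
contribute at most $S$ in total. If $S<N$, then by~\eqref{eq:main} the
remaining indices contribute
$$
Q_u(M+S,N-S;s)\ll 1+\log\frac{M+N}{M+S+1}\le 1+\log\frac NS
$$
for each squarefree $s\in[1,S]$. Summing over $s$ finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BaHa}
R.~C.~Baker and G.~Harman,
`Shifted primes without large prime factors',
\emph{Acta Arith.} \textbf{83} (1998), 331--361.

\bibitem{BaSh}
W.~D.~Banks and I.~E.~Shparlinski,
`On the number of distinct quadratic fields generated by the Shanks
sequence', arXiv:1602.06473 (2016).

\bibitem{BLS}
B.~Brindza, K.~Liptai and L.~Szalay,
`On products of the terms of linear recurrences',
in \emph{Number Theory} (K.~Gy\H ory, A.~Peth\H o and V.~T.~S\'os, eds.),
de Gruyter, Berlin, 1998, 101--106.

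\bibitem{CoZa}
P.~Corvaja and U.~Zannier,
`Diophantine equations with power sums and universal Hilbert sets',
\emph{Indag. Math. (N.S.)} \textbf{9} (1998), 317--332.

\bibitem{HB}
D.~R.~Heath-Brown,
`The square sieve and consecutive square-free numbers',
\emph{Math. Ann.} \textbf{266} (1984), 251--259.

\bibitem{HiSt}
D.~L.~Hilliker and E.~G.~Straus,
`Determination of bounds for the solutions to those binary Diophantine
equations that satisfy the hypotheses of Runge's theorem',
\emph{Trans. Amer. Math. Soc.} \textbf{280} (1983), 637--657.

\bibitem{Li}
R.~Li,
`An average Brun--Titchmarsh theorem and shifted primes with a large prime
factor', arXiv:2508.18285 (2025).

\bibitem{LuSh}
F.~Luca and I.~E.~Shparlinski,
`On quadratic fields generated by the Shanks sequence',
\emph{Proc. Edinb. Math. Soc.} \textbf{52} (2009), 719--729.

\bibitem{Mass}
D.~W.~Masser,
`Polynomial bounds for Diophantine equations',
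\emph{Amer. Math. Monthly} \textbf{93} (1986), 486--488.

\bibitem{Runge}
C.~Runge,
`\"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei
Ver\"anderlichen',
\emph{J. Reine Angew. Math.} \textbf{100} (1887), 425--435.

\bibitem{Shan}
D.~Shanks,
`On Gauss's class number problems',
\emph{Math. Comp.} \textbf{23} (1969), 151--163.

\bibitem{Walsh}
P.~G.~Walsh,
`A quantitative version of Runge's theorem on Diophantine equations',
\emph{Acta Arith.} \textbf{62} (1992), 157--172.

\end{thebibliography}

\end{document}
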